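# A short construction of Gibbs measures on Brownian currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubinelli and Lőrinczi proved that confined Brownian motion, weakly self-interacting through a double Itô integral, has an infinite-volume limit whose lift to currents is a Gibbs measure. We give a short proof of their theorem. Their cluster expansion is replaced by one identity for two independent copies of the system, which Jensen's and Hölder's inequalities control. The Gibbs property then follows from detailed balance. The proof also needs less decay of the interaction.

## 1. The theorem

### Setting

We use the model of [GL]. Let $\mathbb P_x$ be Brownian motion in $\mathbb R^d$ started at $x$. For a compact interval $I$, let $\mathcal W_I=\int dx\,\mathbb P_x=\iint dx\,dy\,\mathcal W_I^{x,y}$ be Wiener measure on $C(I,\mathbb R^d)$, where $\mathcal W_I^{x,y}$ is the unnormalized bridge. Put $V_I=\int_I V(X_t)\,dt$.

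**(V)** $V_-$ is in the Kato class and $V_+$ is locally in the Kato class. The operator $-\frac12\Delta+V$ has a unique normalized ground state $\Psi>0$, and its semigroup is intrinsically ultracontractive.

This covers both the Kato-class hypothesis and the confining examples of [GL]. Subtract a constant from $V$ so that the ground state energy is zero, and define $\pi_t$ by
$$\int e^{-V_{[0,t]}}\,d\mathcal W^{x,y}_{[0,t]}=\Psi(x)\,\pi_t(x,y)\,\Psi(y).$$
Intrinsic ultracontractivity means that each $\pi_t$ is bounded.

Fix $\kappa\in(\frac12,1]$ and $\alpha>1$. For a function or vector field $\varphi(t,x)$, with $\nabla$ acting on $x$, set
$$\|\varphi\|_I=\max_{k\le2}\sup_{I\times\mathbb R^d}|\nabla^k\varphi|+\max_{k\le1}\sup_{x;\ s\ne t\in I}\frac{|\nabla^k\varphi(t,x)-\nabla^k\varphi(s,x)|}{|t-s|^\kappa},$$
and $\|\varphi\|_{(\alpha)}=\sup_{n\in\mathbb Z}(1+|n|)^\alpha\|\varphi\|_{[n,n+1]}$.

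**(W)** $W(t,x)$ is real and even, has nonnegative Fourier transform, and $\|W\|_{(\beta)}<\infty$.

**Energy.** By Bochner's theorem, $W(t,x)=\int e^{i\zeta\cdot(t,x)}\,\widehat W(d\zeta)$ for a finite positive measure $\widehat W$. Regard $\mathcal H=L^2(\widehat W;\mathbb C)$ as a real Hilbert space, and let $\psi(t,x)\in\mathcal H$ be the function $\zeta\mapsto e^{i\zeta\cdot(t,x)}$. Put $M_I=\int_I\psi(t,X_t)\,dX_t\in\mathcal H^d$. The double stochastic integral of [GL, §4] is
$$W_I=\tfrac12|M_I|^2=\tfrac12\int\Big|\int_I e^{i\zeta\cdot(t,X_t)}\,dX_t\Big|^2\,\widehat W(d\zeta).\tag{1}$$
Itô integrals are limits of Riemann sums, so we regard them as Borel functions of the path on the interval of integration, defined up to Wiener-null sets.

For $\Lambda=[T_-,T_+]$, the finite-volume probability measure is
$$d\mu_\Lambda\propto h(X_{T_-})\,h(X_{T_+})\,e^{-V_\Lambda-\lambda W_\Lambda}\,d\mathcal W_\Lambda,\qquad h\in\{1,\Psi\}.$$
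The definition in [GL] has $h=1$, and the expansion there uses $h=\Psi$. We treat both.

**Currents.** Let $\mathcal D$ be the space of vector fields with $\|\varphi\|_{(\alpha)}<\infty$. (In [GL] it is the closure of the smooth fields. Any closed subspace containing the translates of the fields $We_1,\dots,We_d$ works equally well below.) A *current* is a continuous family $C_{st}\in\mathcal D'$, $s\le t$, such that $C_{su}+C_{ut}=C_{st}$ and $C_{st}(\varphi)=0$ whenever $\varphi$ vanishes on $[s,t]\times\mathbb R^d$. The space of pairs $(X,C)$ carries the σ-field generated by the variables $X_t$ and $C_{st}(\varphi)$.

A *lift* of a path measure is a law of $(X,C)$ with that path marginal, under which $X$ is a semimartingale on compact intervals and
$$C_{st}(\varphi)=\int_s^t\varphi(u,X_u)\cdot dX_u\quad\text{a.s., for each }s,t,\varphi.\tag{2}$$

**Specification.** Fix a compact interval $I$ and a configuration $(X,C)$. Let $C_{I^c}$ be the sum of the currents on the two half-lines outside $I$, defined as limits. The boundary field is $w(t,x)=C_{I^c}(W(t-\cdot,x-\cdot))\in\mathbb R^d$, understood componentwise.

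Keep the configuration outside $I$. Inside $I$, insert a Brownian bridge $\widetilde X$ with the same endpoints, together with its Itô current. The kernel $\rho_I^\sharp$ of [GL, §4.2] is this law, reweighted by $e^{-H_I}$ and normalized, where
$$H_I=V_I(\widetilde X)+\lambda W_I(\widetilde X)+\lambda\int_I w(t,\widetilde X_t)\cdot d\widetilde X_t.\tag{3}$$

**Theorem 1.** *Assume (V) and (W), with $\beta>\max(\alpha,2)$. There is $\lambda^*>0$ such that the following hold for $|\lambda|\le\lambda^*$.*

1. *As $\Lambda\uparrow\mathbb R$, the measures $\mu_\Lambda$ converge in total variation on every compact time interval to a probability measure $\mu$. The limit depends neither on the sequence of intervals nor on $h$.*
2. *The measure $\mu$ has a unique lift $\mu^\sharp$. Its half-line currents exist almost surely.*
3. *For every compact interval $I$, the kernel $\rho_I^\sharp$ is $\mu^\sharp$-a.s. well defined, and it is the conditional law under $\mu^\sharp$ given the configuration outside $I$.*

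### Previous results, and what is new

Theorem 5.1 of [GL] is this statement for $\beta>\max(\alpha,3)$, with symmetric intervals and local weak convergence. Its proof builds on the work of Lőrinczi and Minlos [LM] on double Riemann integrals, and is the only proof I know of. Betz and Hiroshima [BH] treat the particular Pauli–Fierz kernel at arbitrary coupling. They use the ground state of the Pauli–Fierz Hamiltonian and obtain subsequential limits.

The proof in [GL] organizes an expansion into contours, chains and clusters. It uses tree-graph inequalities, enumeration of trees by degree, and the general convergence theorem for the expansion of $\log Z$. A second expansion, with boundary conditions, gives the Gibbs property. None of these is needed here, for two reasons.

* After the interaction is centered, Jensen's inequality bounds every ratio of partition functions that occurs by $1$. The single identity (8) then gives convergence.
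* Detailed balance expresses the Gibbs property through bounded functions. It therefore passes to the limit using only a first-moment estimate.

The two-copy method is due to von Dreifus, Klein and Perez [DKP] and to Bricmont and Kupiainen [BK]. They make the interaction nonnegative by adding constants, which is impossible for our unbounded terms. Centering, by Hoeffding's decomposition [H], replaces that step. The blocks and the distance-dependent Hölder exponents come from [LM, GL]. The counting in (7) is of Kotecký–Preiss type [KP]. Section 4 is the standard rough-path construction, also used in [GL], and is included for completeness.

Sections 2–5 prove Theorem 1 and use no result of [GL]. The optional Section 6 extends it to all $\beta>\alpha>1$.

### Standard tools

Besides basic measure theory and Itô calculus, we use four facts.

* **Hölder's inequality on a product space** [F]. Suppose $f_k$ depends only on the independent variables indexed by $S_k$, and $\sum_{k:\,i\in S_k}1/p_k\le1$ for every $i$. Then $E\prod_k|f_k|\le\prod_k\|f_k\|_{p_k}$.
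* **Burkholder–Davis–Gundy**, with the constant of [CK], followed by Minkowski's inequality. For Brownian $X$, predictable $f$ and $p\ge2$, we have $\|\int f\cdot dX\|_p^2\le4p\int\|f_t\|_p^2\,dt$. We call this BDG.
* **Kato-class facts** [S]. The functions $\Psi$ and $\pi_t$ are continuous, $V_I$ is finite almost everywhere, and $\sup_x\mathbb E_x\exp(q\int_0^tV_-(X_s)\,ds)<\infty$ for all $q,t>0$.
* **Sewing** [FH, Lemma 4.2]. Suppose $\Gamma_{st}$ is continuous and $|\Gamma_{st}-\Gamma_{su}-\Gamma_{ut}|\le L|t-s|^\theta$ for $s\le u\le t$, with $\theta>1$. Then its Riemann sums converge to an additive $C_{st}$ with $|C_{st}-\Gamma_{st}|\le c_\theta L|t-s|^\theta$.

## 2. A lemma on independent variables

Let $\sigma=(\sigma_i)_{i\in\mathbb Z}$ be independent variables with joint law $P$. Let $\mathcal B$ be a countable set of *bonds*. Each bond $b$ has a support $\bar b\subset\mathbb Z$ with $1\le|\bar b|\le4$, and a weight $a_b>0$. Assume
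$$\sum_{b:\,i\in\bar b}a_b\le10^{-5}\qquad\text{for every }i.\tag{4}$$
An *interaction* is a family $U=(U_b)$ of real random variables, finitely many of them nonzero, such that $U_b$ depends only on $\sigma_{\bar b}$ and
$$\|U_b\|_p\le p\,a_b^2\qquad(p\ge2).$$
Put $Z_U=E\,e^{\sum_bU_b}$ and $P_U=Z_U^{-1}e^{\sum_bU_b}P$.

**Lemma 2.** *Every interaction has $Z_U<\infty$. For each finite $A\subset\mathbb Z$, the following hold for all functions $F$ of $\sigma_A$.*

*(a) $P_U|F|\le e^{|A|}\|F\|_2$.*

*(b) For each $\delta>0$ there is a finite $\mathcal B_0\subset\mathcal B$, independent of $F,U,U'$, such that $|P_UF-P_{U'}F|\le\delta\|F\|_\infty$ whenever the interactions $U$ and $U'$ agree on $\mathcal B_0$.*

**Proof.** *Centering.* Let $E_i$ integrate out $\sigma_i$, and write
$$U_b=\sum_{S\subset\bar b}\ \prod_{i\in S}(1-E_i)\prod_{i\in\bar b\setminus S}E_i\ U_b.$$
Discard the constant term $S=\emptyset$. Each other term has $L^p$ norm at most $16\|U_b\|_p$, so we may treat it as a separate bond with support $S$ and weight $4a_b$. This multiplies the sum in (4) by at most $32$.

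We may therefore assume that this sum is at most $10^{-3}$ and that $E_iU_b=0$ for all $i\in\bar b$. Let $Z_U^S$ be the partition function with the bonds meeting $S$ deleted. Jensen's inequality in the variables $\sigma_S$ gives
$$Z_U^S\le Z_U.$$

*Hölder.* Let $\sigma'$ be an independent copy of $\sigma$, and put $g_b=e^{U_b(\sigma)+U'_b(\sigma')}-1$. If $p\ge2$ and $pa_b^2\le1/12$, then
$$\|g_b\|_p\le\sum_{n\ge1}\frac{(2npa_b^2)^n}{n!}\le\sum_{n\ge1}(2epa_b^2)^n\le10\,p\,a_b^2.\tag{5}$$
Let $G$ be a finite set of bonds and $\Phi$ a function of $(\sigma_A,\sigma'_A)$. Apply the product-space Hölder inequality with exponent $2$ for $\Phi$ and $1/a_b$ for $g_b$:
$$E\Big|\Phi\prod_{b\in G}g_b\Big|\le\|\Phi\|_2\prod_{b\in G}10a_b.\tag{6}$$
In particular, $Z_UZ_{U'}=E\prod_b(1+g_b)<\infty$.

*Counting.* Write $\bar G=\bigcup_{b\in G}\bar b$. Write $G\sim A$ if every bond of the finite set $G$ is joined to $A$ by a chain of bonds of $G$ with successively overlapping supports. This includes $G=\emptyset$. For any weights $z_b\ge0$,
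$$\sup_i\sum_{b:\,i\in\bar b}z_be^{|\bar b|}\le1\quad\Longrightarrow\quad\sum_{G\sim A}\prod_{b\in G}z_b\le e^{|A|}.\tag{7}$$
To see this, restrict the sum to $|G|\le n$ and use induction on $n$, for all $A$ at once. Let $G_1$ consist of the bonds of $G$ that meet $A$. Then $G\setminus G_1\sim\bar G_1$, and $G_1$ is nonempty unless $G$ is empty. So the restricted sum is at most
$$\sum_{G_1}e^{|\bar G_1|}\prod_{b\in G_1}z_b\le\prod_{b:\,\bar b\cap A\ne\emptyset}\big(1+z_be^{|\bar b|}\big)\le e^{|A|}.$$
Since $10e^4\cdot10^{-3}<1$, (7) applies to $z_b=10a_b$.

*The identity.* Expand $\prod_b(1+g_b)$ as a sum over sets of bonds. In each set, let $G$ be the part joined to $A$. The remaining bonds form an arbitrary set avoiding $A\cup\bar G$. Summing over them and using independence gives
$$(P_U\otimes P_{U'})\Phi=\sum_{G\sim A}E\Big[\Phi\prod_{b\in G}g_b\Big]\,\frac{Z_U^{A\cup\bar G}}{Z_U}\,\frac{Z_{U'}^{A\cup\bar G}}{Z_{U'}}.\tag{8}$$
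Both ratios lie in $(0,1]$. Taking $\Phi=|F(\sigma)|$ and using (6) and (7) proves (a).

For (b), take $\Phi=F(\sigma)-F(\sigma')$. If $G\subset\mathcal B_0$, exchanging $\sigma$ and $\sigma'$ shows that the term of $G$ vanishes. Hence
$$|P_UF-P_{U'}F|\le2\|F\|_\infty\sum_{G\sim A,\ G\not\subset\mathcal B_0}\ \prod_{b\in G}10a_b.$$
This is a tail of the convergent series (7), so it tends to zero as $\mathcal B_0\uparrow\mathcal B$. ∎

## 3. The infinite-volume limit

Constants $c$ may change from line to line. They never depend on $\Lambda$, $\lambda$, $p$ or block indices.

**The block length.** Since $\beta>2$, we can fix $\eta\in(0,\frac12)$ with
$$4\sqrt{2\eta}\,\sum_{r\ge1}r^{-\beta/2}\le10^{-5}.\tag{9}$$
Let $P_t$ be the semigroup on $L^2(\Psi^2dx)$ with kernel $\pi_t$. It is Hilbert–Schmidt, so it has a spectral gap $g>0$. Thus
$$|\pi_{t+2}(x,y)-1|=\big|\big\langle\pi_1(x,\cdot)-1,\ P_t(\pi_1(y,\cdot)-1)\big\rangle\big|\le\|\pi_1\|_\infty^2\,e^{-gt}.$$
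Fix an integer $\ell$ such that $|\log\pi_t|\le\eta$ for all $t\ge\ell$. In particular $\pi_t\ge\frac12$ for these $t$. By Cauchy–Schwarz,
$$\tfrac12\Psi(x)\int_{|y|\le1}\Psi(y)\,dy\le\mathbb E_x\big[e^{-V_{[0,\ell]}};\,|X_\ell|\le1\big]\le c\,\mathbb P_x(|X_\ell|\le1)^{1/2}.$$
Hence $\Psi(x)\le ce^{-|x|^2/c}$.

**The reference measure.** Let $\Lambda\supset[-\ell,\ell]$. Cut $\Lambda$ at the points $i\ell$ that are at distance at least $\ell$ from both ends. This gives blocks $\tau_i=[t_i,t_{i+1}]$ with lengths in $[\ell,2\ell)$, numbered so that $t_i=i\ell$ at each cut point.

Sample the positions $x_i=X_{t_i}$ independently, with density $\Psi^2$ at the cut points and density proportional to $h\Psi$ at the two ends. Given these positions, sample the blocks independently, with laws proportional to $e^{-V_{\tau_i}}\mathcal W_{\tau_i}^{x_i,x_{i+1}}$. Call the resulting path law $\chi_\Lambda$. The factors of $\Psi$ cancel, leaving
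$$d\chi_\Lambda\propto h(X_{T_-})h(X_{T_+})\,e^{-V_\Lambda}\prod_i\pi_{|\tau_i|}(x_i,x_{i+1})^{-1}\,d\mathcal W_\Lambda.$$
Since $M_\Lambda=\sum_iM_{\tau_i}$, we get $\mu_\Lambda\propto e^{\sum_{i\le j}U_{ij}}\chi_\Lambda$, where
$$U_{ii}=\log\pi_{|\tau_i|}(x_i,x_{i+1})-\tfrac\lambda2|M_{\tau_i}|^2,\qquad U_{ij}=-\lambda\langle M_{\tau_i},M_{\tau_j}\rangle\quad(i<j).$$

Realize this sampling with independent variables $\sigma_i=(u_i,v_i)$, uniform on $[0,1]^2$. Take $x_i$ to be a function of $u_i$, and block $i$ a function of $(x_i,x_{i+1},v_i)$. Every probability kernel on a Polish space can be represented in this way [K, Lemma 3.22]. Away from the two ends, use the same functions for all $\Lambda$ and $h$. Then block $i$ depends only on $(\sigma_i,\sigma_{i+1})$, and it is the same random variable for all large $\Lambda$.

**Comparison with Brownian motion.** Each block has a cut point as one of its endpoints. So the law of block $i$ has a density $D$ with respect to $\mathcal W_{\tau_i}$ that satisfies
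$$D\le c\,\big(\Psi(X_{t_i})+\Psi(X_{t_{i+1}})\big)\,e^{-V_{\tau_i}}.$$
Cauchy–Schwarz, the Kato bound and the Gaussian decay of $\Psi$ give $\|D\|_{L^2(\mathbb P_x)}\le ce^{-|x|^2/c}$, which is integrable in $x$. By Cauchy–Schwarz again, any function $F$ of one block satisfies
$$\|F\|_{L^p(\chi_\Lambda)}\le c\,\operatorname*{ess\,sup}_x\|F\|_{L^{2p}(\mathbb P_x)}\qquad(p\ge1).\tag{10}$$
Nonadjacent blocks are independent. The same bound therefore holds for a function of two nonadjacent blocks, with $\mathbb P_x\otimes\mathbb P_y$ on the right.

**Lemma 3.** *For intervals $J\subset\tau_i$ and $K\subset\tau_j$, and for $p\ge2$,*
$$\|\langle M_J,M_K\rangle\|_{L^p(\chi_\Lambda)}\le c\,p\,(1+|i-j|)^{-\beta}.$$

**Proof.** Suppose $|i-j|\le1$. We have $|\langle M_J,M_K\rangle|\le W_J+W_K$. Under $\mathbb P_x$, Minkowski's inequality in (1) and BDG give $\|W_J\|_{2p}\le cp$, and likewise for $K$. Now apply (10).

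Suppose $|i-j|\ge2$. By the two-block form of (10), we may take the two blocks to be independent Brownian motions. Bounded linear maps commute with Itô integrals. Hence
$$w_K(t,x):=\langle\psi(t,x),M_K\rangle=\int_KW(t-s,x-X_s)\,dX_s,\tag{11}$$
and, conditionally on the path on $K$,
$$\langle M_J,M_K\rangle=\int_Jw_K(t,X_t)\cdot dX_t.\tag{12}$$
For $t\in J$, the integrand in (11) is bounded by $c(1+|i-j|)^{-\beta}$. BDG gives $\|w_K(t,x)\|_{2p}\le c\sqrt p\,(1+|i-j|)^{-\beta}$, uniformly in $x$. By independence, the same bound holds for $w_K(t,X_t)$. Applying BDG to (12) finishes the proof. ∎

**Proof of Theorem 1(1).** Take as bonds the pairs $(i,j)$ with $i\le j$, with support $\{i,i+1,j,j+1\}$ and weight
$$a_{ij}=\sqrt{2\eta}\,(1+j-i)^{-\beta/2}.$$
Then (9) implies (4). Set $U_{ij}=0$ when either block is absent. By Lemma 3 there is $\lambda^*>0$ such that $\|U_{ij}\|_p\le pa_{ij}^2$ for all $|\lambda|\le\lambda^*$. So Lemma 2 applies, and in particular $\mu_\Lambda$ is well defined.

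For all large $\Lambda$, the path on a fixed compact interval is a fixed function of finitely many $\sigma_i$. Each $U_{ij}$ is also eventually independent of $\Lambda$ and $h$. By Lemma 2(b), the laws of the path on that interval are Cauchy in total variation, and their limit does not depend on $h$. These limits are consistent, so they define a probability measure $\mu$ on $C(\mathbb R,\mathbb R^d)$. ∎

On each compact interval, $\mu$ is absolutely continuous with respect to Wiener measure, since it is a total-variation limit of such measures.

From now on let $\Lambda_n=[-n\ell,n\ell]$, $\mu_n=\mu_{\Lambda_n}$ and $\mu_\infty=\mu$. All blocks are then $\tau_j=[j\ell,(j+1)\ell]$. For $F\ge0$ depending on at most two blocks, Lemma 2(a) gives
$$\mu_nF\le e^4\|F\|_{L^2(\chi_{\Lambda_n})}.\tag{13}$$
Bounds obtained from (13) that are uniform in $n$ extend to $n=\infty$ by truncating $F$.

## 4. The lift

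Choose $\gamma\in(\frac13,\frac12)$ with $\gamma+\kappa>1$. Write $X_{st}=X_t-X_s$ and $\mathbb X_{st}=\int_s^tX_{su}\otimes dX_u$. For Brownian motion, $\mathbb X$ has a continuous version satisfying $\mathbb X_{st}=\mathbb X_{su}+\mathbb X_{ut}+X_{su}\otimes X_{ut}$, and
$$N_j=\Big(1+\sup_{s<t\in\tau_j}\frac{|X_{st}|}{|t-s|^\gamma}+\sup_{s<t\in\tau_j}\frac{|\mathbb X_{st}|}{|t-s|^{2\gamma}}\Big)^3$$
has all moments. This is Kolmogorov's criterion for rough paths [FH, Chapter 3]. By (10) and (13),
$$\mu_nN_j^2\le c\qquad(n\le\infty).\tag{14}$$

For $s\le t$ in $\tau_j$, put
$$\Gamma_{st}=\varphi(s,X_s)\cdot X_{st}+\nabla\varphi(s,X_s):\mathbb X_{st},$$
where $\nabla\varphi:\mathbb X=\sum_{k,l}\partial_k\varphi_l\,\mathbb X^{kl}$. Then
$$\begin{aligned}\Gamma_{su}+\Gamma_{ut}-\Gamma_{st}={}&\big[\varphi(u,X_u)-\varphi(s,X_s)-(X_{su}\cdot\nabla)\varphi(s,X_s)\big]\cdot X_{ut}\\&+\big[\nabla\varphi(u,X_u)-\nabla\varphi(s,X_s)\big]:\mathbb X_{ut}.\end{aligned}$$
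By Taylor's formula, its absolute value is at most $cN_j\|\varphi\|_{\tau_j}|t-s|^\theta$, with $\theta=\min(3\gamma,\gamma+\kappa)>1$. By the sewing lemma, the Riemann sums of $\Gamma$ converge, uniformly over $\|\varphi\|_{\tau_j}\le1$. Their limit $C^X_{st}(\varphi)$ is additive in the interval, linear and local in $\varphi$, and satisfies
$$|C^X_{st}(\varphi)|\le cN_j\|\varphi\|_{\tau_j}|t-s|^\gamma.\tag{15}$$
Extending by additivity across blocks gives a current $C^X$.

**Proof of Theorem 1(2).** Under Brownian motion, the terms containing $\mathbb X$ in a Riemann sum are centered and orthogonal, and their total variance is $O(\text{mesh})$. So $C^X$ satisfies (2). By local absolute continuity and Girsanov's theorem, $X$ is a semimartingale under $\mu$ and (2) still holds. Thus the law $\mu^\sharp$ of $(X,C^X)$ under $\mu$ is a lift.

The lift is unique, because (2) determines each $C_{st}(\varphi)$ almost surely from the path. Finally, (14) gives $\sum_j(1+|j|)^{-\alpha}N_j<\infty$ almost surely. By (15), the half-line currents converge in $\mathcal D'$. ∎

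We record one consequence. For each compact interval $K$, almost surely,
$$w_K(t,x)=C^X_K\big(W(t-\cdot,x-\cdot)\big)\quad\text{for all }(t,x).\tag{16}$$
For fixed $(t,x)$ this follows from (2) and (11). Both sides are continuous in $(t,x)$: the left because $\psi$ is, and the right as a locally uniform limit of Riemann sums.

## 5. The Gibbs property

Fix a compact interval $I=[r,s]$. Constants may now depend on $I$. Let $B$ be the kernel that replaces the path on $I$ by a Brownian bridge with the same endpoints. For $n\le\infty$ so large that $I$ lies in the interior of $\Lambda_n$, put
$$Q_n(dX,d\widetilde X)=\mu_n(dX)\,B(X,d\widetilde X).$$
By part 1, $Q_n\to Q_\infty$ in total variation on compact time intervals. The kernel $B$ preserves Wiener measure, so the laws of both paths are locally absolutely continuous. For finite $n$, define the path functional
$$H_n=V_I+\lambda W_I+\lambda\langle M_I,M_{\Lambda_n\setminus I}\rangle.$$

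**Step 1: distant blocks contribute little.** For a block $\tau_j\subset\Lambda_n$ disjoint from $I$, put $R_j=\langle M_I,M_{\tau_j}\rangle$. We claim that
$$Q_n\big[|R_j(X)|+|R_j(\widetilde X)|\big]\le c(1+|j|)^{-\beta}\qquad(n\le\infty).\tag{17}$$
For $R_j(X)$, cut $I$ along the blocks and apply (13) and Lemma 3.

For $R_j(\widetilde X)$, condition on $X$. As in (12), $R_j(\widetilde X)=\int_Iw_{\tau_j}(t,\widetilde X_t)\cdot d\widetilde X_t$. By (15) and (16),
$$\sup_{I\times\mathbb R^d}|w_{\tau_j}|\le cN_j(1+|j|)^{-\beta}.\tag{18}$$
The bridge is a Brownian motion with drift $(X_s-\widetilde X_t)/(s-t)$. The integral over $I$ of the modulus of this drift has mean at most $c(1+|X_{rs}|)$. So the conditional mean of $|R_j(\widetilde X)|$ is at most
$$c(1+|X_{rs}|)\,N_j\,(1+|j|)^{-\beta}.$$
Also $|X_{rs}|\le c\sum_iN_i$, summed over the blocks meeting $I$. Cauchy–Schwarz and (14) now give (17).

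By (17), the limit $H_\infty=\lim_nH_n$ exists and is finite at both $X$ and $\widetilde X$, $Q_\infty$-almost surely. By (14), (16) and (18), the fields $w_{\Lambda_n\setminus I}$ converge almost surely to the boundary field $w$, uniformly on $I\times\mathbb R^d$. Their integrals along the bridge therefore converge in probability. Thus $H_\infty(\widetilde X)$ is almost surely the energy (3).

**Step 2: detailed balance.** Consider the Metropolis acceptance probabilities
$$q_n=\min\big(1,\ e^{H_n(X)-H_n(\widetilde X)}\big),\qquad n\le\infty.$$
The function $u\mapsto\min(1,e^u)$ is 1-Lipschitz, so (17) gives
$$\delta_m:=\sup_{m\le n\le\infty}Q_n|q_n-q_m|\longrightarrow0\qquad(m\to\infty).$$

For finite $n$, the density of $\mu_n$ is $e^{-H_n}$ times a function of the path outside $I$. The measure $\mathcal W_{\Lambda_n}(dX)B(X,d\widetilde X)$ is symmetric under $X\leftrightarrow\widetilde X$. So is the function
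$$e^{-H_n(X)}q_n=\min\big(e^{-H_n(X)},e^{-H_n(\widetilde X)}\big).$$
Hence the measure $q_nQ_n$ is symmetric.

Let $\Phi(X,\widetilde X)$ be antisymmetric, bounded by $1$, and depend only on a compact time interval. For large finite $n$ we have $Q_n[\Phi q_n]=0$, and so $|Q_n[\Phi q_m]|\le\delta_m$. Letting $n\to\infty$ and then $m\to\infty$ gives $Q_\infty[\Phi q_\infty]=0$. Thus $q_\infty Q_\infty$ is symmetric.

**Step 3: the conditional law.** Write $H=H_\infty$. Multiply $q_\infty Q_\infty$ by the symmetric function $\max(e^{-H(X)},e^{-H(\widetilde X)})$. The result is $e^{-H(\widetilde X)}Q_\infty$, which is therefore symmetric. Equating its two marginals gives
$$\mu[FZ]=\mu\big[B(Fe^{-H})\big]\quad\text{for all }F\ge0,\qquad\text{where }Z=B(e^{-H}).\tag{19}$$
The function $Z$ depends only on the path outside $I$, and it is positive almost surely. Taking $F=\min(1,e^H)>0$ makes the right side of (19) at most $1$. So $Z<\infty$ almost surely.

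Now replace $F$ in (19) by $FO/Z$, where $O\ge0$ depends only on the path outside $I$:
$$\mu[FO]=\mu\Big[O\,\frac{B(Fe^{-H})}{B(e^{-H})}\Big].\tag{20}$$

Apply (20) to functions of $(X,C^X)$. By (2), the current outside $I$ is a function of the path outside $I$, and the current $C^{\widetilde X}$ inside $I$ is the Itô current of the bridge. By Step 1, the ratio in (20) is therefore $\rho_I^\sharp F$. This proves part 3 and completes the proof of Theorem 1. ∎

*Remark.* Equation (20) gives $\mu\ll\mu B$. So $X$ is also a semimartingale on $I$ in the filtration that includes its entire past.

## 6. Supplement: all summable power laws

This section is not needed for the theorem of [GL].

**Proposition 4.** *Theorem 1 holds whenever $\beta>\alpha>1$.*

**Proof.** The assumption $\beta>2$ was used only in (9), to obtain (4). If $\beta>1$, the choice of $\eta$ still makes $\sup_i\sum_{b:\,i\in\bar b}a_b^2$ as small as we wish. It suffices to prove Lemma 2 under this weaker condition. Centering multiplies this supremum by at most $128$. Call the resulting value $\varepsilon$. We only need to replace the product in (6) by another bound that is independent of $U,U'$ and whose sum over $G\sim A$ is at most $e^{|A|}$.

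Given $G$, let $n_i$ be the number of its bonds whose support contains $i$. Assign each $b\in G$ to a site $i(b)\in\bar b$ that maximizes $n_i$. Let $k_i$ be the number of bonds assigned to $i$. Use the Hölder exponents
$$p_b=\min\big(4n_{i(b)},\ 1/(12a_b^2)\big).$$
At each site their reciprocals sum to at most $\frac14+12\varepsilon\le\frac12$. By (5), the inequality $n^k\le k!\,e^n$, and $\sum_in_i\le4|G|$,
$$\prod_{b\in G}\|g_b\|_{p_b}\le\prod_{i\in\bar G}n_i^{k_i}\prod_{b\in G}40a_b^2\le\prod_{i\in\bar G}k_i!\prod_{b\in G}40e^4a_b^2.$$

Call a finite nonempty set $S$ of bonds with a common site a *star*. Give it support $\bar S$ and weight $z_S=|S|!\prod_{b\in S}40e^4a_b^2$. Our assignment partitions $G$ into stars, and the last bound is the product of their weights. This family of stars determines $G$, and it is joined to $A$ if $G$ is.

To list in order the $k$ bonds of a star whose support contains a site $j$, choose a position in the list, a bond containing $j$ for that position, a common site in that bond, and the other $k-1$ bonds. Hence, for small $\varepsilon$,
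$$\sum_{S:\,j\in\bar S}z_Se^{|\bar S|}\le\sum_{k\ge1}4k\,(40e^8\varepsilon)^k\le1.$$
The proof of (7) did not use the bound on the size of supports. Applying (7) with stars in place of bonds gives the required estimate. ∎

For example, take $d=3$ and $W(t,x)=\int|\hat\varrho(k)|^2|k|^{-1}e^{ik\cdot x-|k||t|}\,dk$, with $\varrho$ a radial Schwartz function and $\hat\varrho(0)\ne0$. Up to a constant factor, this is the Nelson kernel from the introduction of [GL]. It decays like $t^{-2}$, so it is covered by Proposition 4 but not by the hypothesis $\beta>3$.
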